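\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\bt}{{\bf t}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Degree zero GW invariants via Hurwitz numbers]{Degree zero Gromov--Witten invariants of curves\\ via Hurwitz numbers}
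\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's closed formula for the generating series of the $\lambda_{g-1}$ integrals, which enters the degree zero Gromov--Witten theory of a smooth projective curve.
The only geometric input is the ELSV formula. Virasoro constraints, the loop equation, the $\lambda_g$ theorem and the existence of a jet representation are not used.
We show that the series is obtained by applying one explicit differential operator with constant coefficients to the logarithm of a divided difference.
Yang's formula is Euler's identity for this expression.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}
Let $X$ be a smooth projective curve of genus~$h$, and let $\mathcal{F}^X_{g,\,\deg=0}(\bt)$ be the generating series of its Gromov--Witten (GW) invariants of genus~$g$ and degree zero.
It depends on times $\bt=(\bt^0,\bt^1,\dots)$ with values in $H^*(X;\mathbb{C})$, whose components along $1\in H^0(X;\mathbb{C})$ we denote by~${\bf P}$.
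Write $\psi_a$ for the cotangent line classes on the moduli space $\Mb_{g,n}$ of stable curves and $\lambda_j$ for the Chern classes of the Hodge bundle. For $\bT=(T_0,T_1,\dots)$ put
\beq
\cH_g(\lambda_j;\bT):=\sum_{n\ge0,\ 2g-2+n>0}\ \sum_{i_1,\dots,i_n\ge0}\frac{T_{i_1}\cdots T_{i_n}}{n!}\int_{\Mb_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\lambda_j,\qquad 0\le j\le g.
\eeq
These series have no constant term, because $\dim\Mb_{g,0}>g$ for $g\ge2$.
By Getzler and Pandharipande~\cite{GP},
\beq\label{reduction}
(-1)^g\mathcal{F}^X_{g,\,\deg=0}(\bt)=\int_X\cH_g(\lambda_g;\bt)-(2-2h)\,\cH_g(\lambda_{g-1};{\bf P}),\qquad g\ge1.
\eeq

Both terms can be expressed through the series
\beq\label{VT}
V(\bT):=\sum_{n\ge1}\frac1n\sum_{i_1+\dots+i_n=n-1}\frac{T_{i_1}\cdots T_{i_n}}{i_1!\cdots i_n!},\qquad
V_k(\bT):=\frac{\p^kV(\bT)}{\p T_0^k}=\delta_{k,1}+T_k+O(\bT^2),
\eeq
and the numbers $b_g$ defined by
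\beq
\beta(t):=\frac{t/2}{\sinh(t/2)}=\sum_{g\ge0}b_g\,(-t^2)^g .
\eeq
Thus $b_0=1$ and $b_g=\frac{2^{2g-1}-1}{2^{2g-1}}\frac{|B_{2g}|}{(2g)!}$ for $g\ge1$, where $B_k$ is the $k$th Bernoulli number.
The $\lambda_g$ theorem of Faber and Pandharipande~\cite{FP1} amounts to $\cH_g(\lambda_g;\bT)=b_gV_{2g-2}(\bT)$; see~\cite{DY}.
For $g\ge2$ it was shown in~\cite{DLYZ,DY} that
\beq\label{jet}
\cH_g(\lambda_{g-1};\bT)=W_g\bigl(V_1(\bT),\dots,V_{2g-1}(\bT)\bigr),\qquad
W_g=\sum_{\mu\in\cP_{2g-2}}c^g_\mu\frac{V_{\mu+1}}{V_1^{\ell(\mu)}},
\eeq
with some constants $c^g_\mu$. They are unique, since the $V_k(\bT)$ are algebraically independent by~\eqref{VT}.
Here $\cP_k$ is the set of partitions $\mu$ of weight $|\mu|=k$ (empty for $k<0$), $\ell(\mu)$ is the number of parts, and $V_{\mu+1}=\prod_{i=1}^{\ell(\mu)}V_{\mu_i+1}$.
We write $m(\mu)!$ for the product of the factorials of the multiplicities of the parts of~$\mu$.

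Yang~\cite{Yang} found $W_g$ in closed form. To state his result, regard $V=V_0,V_1,\dots$ as indeterminates, write $(f)_r:=\bigl(\sum_kV_{k+1}\,\p/\p V_k\bigr)^rf$, and set
\begin{align}
\cB_g:={}&b_g\biggl(\frac1{(\lambda-V)^2}\biggr)_{2g-2}
+b_g\sum_{k=1}^{2g-2}\binom{2g-2}{k}\biggl(\frac1{\lambda-V}\biggr)_{k-1}\biggl(\frac1{\lambda-V}\biggr)_{2g-1-k}\nonumber\\
&-\frac12\sum_{\substack{g_1+g_2=g\\ g_1,g_2\ge1}}b_{g_1}b_{g_2}\biggl(\frac1{\lambda-V}\biggr)_{2g_1-1}\biggl(\frac1{\lambda-V}\biggr)_{2g_2-1}.\label{defB}
\end{align}
Let $\cB_{g,j}$ be the coefficient of $(\lambda-V)^{-j-1}$ in $\cB_g$, and let
\beq\label{defc}
c_{k,j}:=\frac1{j!}\sum_{\mu\in\cP_{j-k}}\binom{\ell(\mu)+j-1}{k-1}L(\mu)\frac{V_{\mu+1}}{V_1^{\ell(\mu)+j}},\qquad
L(\mu):=\frac{(-1)^{\ell(\mu)}(|\mu|+\ell(\mu))!}{m(\mu)!\,\prod_i(\mu_i+1)!}.
\eeq

\begin{theorem}[Yang~\cite{Yang}]\label{thm1}
For every $g\ge2$, the representation~\eqref{jet} holds with
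\beq\label{main}
W_g=\frac1{2g-2}\sum_{k=2}^{2g-1}(k-1)V_k\sum_{j=1}^{2g-1}c_{k,j}\,\cB_{g,j}.
\eeq
\end{theorem}

The proof in~\cite{Yang} takes the degree zero part of the Dubrovin--Zhang loop equation for~$\mathbb{P}^1$~\cite{DZ}.
That equation rests on the all-genus Virasoro constraints for~$\mathbb{P}^1$~\cite{Gi,OP} and on the jet representation of its free energies.
The proof also takes the $\lambda_g$ theorem and the existence of~\eqref{jet} as known.

The aim of this paper is a proof that needs none of these results.
We quote only classical formulas for the characters of the symmetric group, Lagrange inversion, and the ELSV formula~\cite{ELSV}, which translates Hodge integrals into Hurwitz numbers.
The $\lambda_g$ theorem and the representation~\eqref{jet} come out along the way.

The proof goes through a shorter formula for $W_g$. For a polynomial $P(y,z)$ and a power series $F(y,z)$, write
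$\langle P,F\rangle:=P(\p_y,\p_z)F|_{y=z=0}$. Put
\beq\label{defK}
v(z):=\sum_{k\ge0}V_k\frac{z^k}{k!},\qquad K(y,z):=\log\frac{v(y)-v(z)}{y-z},
\eeq
and for $g\ge1$ define a symmetric homogeneous polynomial of degree $2g-2$ by
\beq\label{defP}
P_g(y,z):=\frac1{2yz}\biggl(b_g(y+z)^{2g}-\sum_{i=0}^gb_ib_{g-i}\,y^{2i}z^{2g-2i}\biggr).
\eeq

\begin{proposition}\label{prop1}
For $g\ge1$ and $V_k=V_k(\bT)$, we have $\cH_g(\lambda_{g-1};\bT)=\langle P_g,K\rangle$.
\end{proposition}

The idea is as follows. The generating series of Hurwitz numbers is the logarithm of a Wronskian of solutions of the heat equation, up to an elementary factor, and so it satisfies a quadratic differential equation.
After the ELSV substitution, the $\lambda_g$ part of this equation is solved by~$V$. The $\lambda_{g-1}$ part is linear and is solved by derivatives of~$K$.
Formula~\eqref{main} is then Euler's identity for $\langle P_g,K\rangle$.

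Several ingredients come from earlier work.
Goulden, Jackson and Vakil~\cite{GJV} obtained the $\lambda_g$ theorem from the lowest terms of the ELSV formula, and Kazarian and Lando~\cite{KL} used that formula to carry an integrable equation from Hurwitz numbers over to $\Mb_{g,n}$.
Lemma~\ref{lemma1} below is an equation of the Toda hierarchy found by Okounkov~\cite{Ok} (compare the quadratic recursion in~\cite{DYZ}); we prove it by the classical Darboux--Crum argument~\cite{Crum,Mat}.
Proposition~\ref{prop2} is a form of Buryak's intermediate long wave (ILW) equation for Hodge integrals~\cite{Bur15,Bur16}, whose relation to the Toda hierarchy is described in~\cite{BR}.
Buryak's two proofs use the $\lambda_g$ theorem and the polynomiality of Dubrovin--Zhang hierarchies, so we derive the equation directly.
Getzler, Okounkov and Pandharipande~\cite{GOP} computed the $n$-point functions of the $\lambda_{g-1}$ integrals from the Toda recursions for~$\mathbb{P}^1$, which depend on the Virasoro constraints; the hyperbolic operators used below already occur there.
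Recursions for these integrals are also given in~\cite{Li,MZ}.
The kernel $K$ is familiar as the generating function of the Grunsky coefficients, but we have not found Proposition~\ref{prop1} in the literature.

The terms of Proposition~\ref{prop1} that are linear in $\bT$ give the following known evaluation.

\smallskip
\noindent{\bf Theorem A} (\cite{FP0,GP}). {\it For every $g\ge1$,
\[
\int_{\Mb_{g,1}}\psi_1^{2g-1}\lambda_{g-1}=b_g\sum_{k=1}^{2g-1}\frac1k-\frac12\sum_{\substack{g_1+g_2=g\\ g_1,g_2\ge1}}\frac{(2g_1-1)!\,(2g_2-1)!}{(2g-1)!}\,b_{g_1}b_{g_2}.
\]}

Section~\ref{section2} derives the ILW equation. Section~\ref{section3} contains the proofs of Proposition~\ref{prop1} and Theorem~\ref{thm1}, and Section~\ref{section4} collects some consequences.

\section{ILW equation for linear Hodge integrals}\label{section2}
For a partition $\mu$ of $d\ge1$, let $d!\,N_r(\mu)$ be the number of $r$-tuples of transpositions that generate a transitive subgroup of $\mathfrak{S}_d$ and whose product has cycle type~$\mu$. With $p_\mu=p_{\mu_1}\cdots p_{\mu_{\ell(\mu)}}$, put
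\[
H(s):=\sum_{\mu,\,r}N_r(\mu)\frac{\e^r}{r!}\,e^{|\mu|s}p_\mu .
\]
The Frobenius character formula gives (see e.g.~\cite{Ok})
\beq\label{frob}
e^{H(s)}=\sum_\nu\frac{\dim\nu}{|\nu|!}\,S_\nu\,\exp\Bigl(|\nu|s+\frac\e2\sum_k\nu_k(\nu_k-2k+1)\Bigr).
\eeq
Here $\nu$ runs over all partitions, $\dim\nu$ is the dimension of the corresponding irreducible representation, and $S_\nu$ is the Schur function written in the power sums~$p_m$.
If $p_m=x_1^m+\dots+x_N^m$, then $S_\nu=0$ for $\ell(\nu)>N$, and otherwise~\cite[Chapter~I]{Mac}
\beq\label{schur}
S_\nu=\frac{\det(x_i^{l_k})_{i,k=1}^N}{\prod_{i<k}(x_i-x_k)},\qquad
\frac{\dim\nu}{|\nu|!}=\frac{\prod_{i<k}(l_i-l_k)}{l_1!\cdots l_N!},\qquad l_k=\nu_k-k+N.
\eeq
In this section a prime denotes $\p_s$.

\begin{lemma}\label{lemma1}
The series $H_\pm:=H(s\pm\e/2)$, regarded as functions of $s$ and $\e$, satisfy
\beq\label{mkp}
\p_\e(H_+-H_-)=\tfrac12(H_+'-H_-')^2+\tfrac12(H_+''+H_-'').
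\eeq
\end{lemma}

\begin{proof}
The first $N$ power sums in $N$ variables are algebraically independent, so it suffices to treat $p_m=x_1^m+\dots+x_N^m$ for each~$N$. We work in the fraction field of $\mathbb{Q}[[x_1,\dots,x_N,s,\e]]$.
The heat operator $\Box:=\p_\e-\frac12\p_s^2$ annihilates
\[
e_k:=e^{ks+k^2\e/2}\quad(k\in\mathbb{Z}),\qquad f_i:=\sum_{l\ge0}\frac{x_i^l}{l!}\,e_{l-N}\quad(1\le i\le N).
\]
By the Cauchy--Binet formula, \eqref{schur} and~\eqref{frob}, the Wronskian of the $f_i$ with respect to $s$ is
\[
\Delta:=\Wr(f_1,\dots,f_N)=\sum_{l_1>\dots>l_N\ge0}\det(x_i^{l_k})\prod_{i<k}(l_k-l_i)\prod_k\frac{e_{l_k-N}}{l_k!}=C\,e^{H_-},
\]
where $C=e_{-1}\cdots e_{-N}\prod_{i<k}(x_k-x_i)$.
Appending the function $e_{-N}$ multiplies each summand by $(-1)^Nl_1\cdots l_N\,e_{-N}$. Only the terms with $l_N\ge1$ survive. Writing them with $l_k=\nu_k-k+N+1$, we get in the same way
\[
\Wr(f_1,\dots,f_N,e_{-N})=(-1)^Nx_1\cdots x_N\,C\,e^{H_+}.
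\]

Consider the operator $\cL f:=\Wr(f_1,\dots,f_N,f)/\Delta$. It has the form $\p_s^N-(\Delta'/\Delta)\p_s^{N-1}+\cdots$, and $(\Delta'/\Delta)'=H_-''$.
Hence $[\Box,\cL]-H_-''\cL$ is a differential operator in $s$ alone, of order less than~$N$.
It annihilates $f_1,\dots,f_N$, whose Wronskian is not zero, so it vanishes.
Applying it to $e_{-N}$ gives $\Box\,e^{H_+-H_-}=H_-''\,e^{H_+-H_-}$, which is~\eqref{mkp}.
\end{proof}

We pass to Hodge integrals by the following theorem.

\smallskip
\noindent{\bf Theorem B} (Ekedahl--Lando--Shapiro--Vainshtein~\cite{ELSV}). {\it Let $n=\ell(\mu)\ge1$, $g\ge0$ and $r=2g-2+n+|\mu|$. Then
\[
\frac{N_r(\mu)}{r!}=\frac1{m(\mu)!}\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}\int_{\Mb_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{(1-\mu_1\psi_1)\cdots(1-\mu_n\psi_n)},
\]
where for $g=0$ and $n=1,2$ the integral stands for $|\mu|^{n-3}$.}
\smallskip

For all other $r$ we have $N_r(\mu)=0$ by the Riemann--Hurwitz formula.

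Let $R$ be the ring of power series in $\e,T_0,T_1,\dots$ that have finitely many monomials in each total degree. Put
\[
D:=\sum_{k\ge0}T_{k+1}\frac{\p}{\p T_k},\qquad E:=\e\frac{\p}{\p\e}+\sum_{k\ge0}T_k\frac{\p}{\p T_k},\qquad
A(t):=\frac t2\coth\frac t2-1=\sum_{k\ge2}\frac{B_k}{k!}t^k.
\]
The derivation $D$ preserves the total degree, so it commutes with~$E$. Define $w\in R$ by
\beq\label{defw}
\beta(\e D)\,w=T_0+T_0T_1+D^2\cH,\qquad \cH:=\sum_{0\le j\le g}(-1)^j\e^{2g}\,\cH_g(\lambda_j;\bT).
\eeq

\begin{proposition}\label{prop2}
The series $w$ satisfies
\beq\label{ilw}
(E-1)w=w\,Dw+A(\e D)Dw.
\eeq
\end{proposition}

\begin{proof}
Substitute $T_k=\sum_{m\ge1}m^kq_m$, where $q_m=\frac{m^m}{m!}\e^{m+1}e^{ms}p_m$.
These linear forms in the $q_m$ are linearly independent, so the substitution is injective on~$R$.
It turns $D$ into $\p_s$, and $E+D$ into $\e\p_\e$ taken at fixed $s$ and $p_m$.
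Theorem~B says that
\[
\e^2H=\sum_m\frac{q_m}{m^2}+\frac12\sum_{l,m}\frac{q_lq_m}{l+m}+\cH .
\]
Therefore $\e^2H''=T_0+T_0T_1+D^2\cH$, and so
\[
w=2\e\sinh(\e\p_s/2)H'=\e(H_+'-H_-'),\qquad \bigl(1+A(\e\p_s)\bigr)w'=\tfrac12\e^2(H_+'''+H_-''').
\]
Applying $\e^2\p_s$ to~\eqref{mkp} now gives $(E+D-1)w=w\,Dw+(1+A(\e D))Dw$.
\end{proof}

\begin{remark}
The string and dilaton equations give $\p_{T_0}w=Dw+1$ and $\p_{T_1}w=Ew$. They turn~\eqref{ilw} into the ILW equation as it is written in~\cite{Bur15}. We do not need them.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{section3}
We first solve the two lowest components of~\eqref{ilw}.

\begin{proof}[Proof of Proposition~\ref{prop1}]
Give $T_k$ the weight $k-1$ and $\e$ the weight $-1$. Then $D$ raises the weight by one, while $\e D$ and $E$ preserve it.
Since $\dim\Mb_{g,n}=3g-3+n$, the series $\e^{2g}D^2\cH_g(\lambda_{g-j};\bT)$ has weight $j-1$.
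So $w=w_0+w_1+\cdots$ with $w_j$ of weight $j-1$, and
\begin{align}
\beta(\e D)w_0&=T_0+T_0T_1+D^2\sum_{g\ge0}(-\e^2)^g\,\cH_g(\lambda_g;\bT),\label{w0}\\
\beta(\e D)w_1&=-D^2\sum_{g\ge1}(-\e^2)^g\,\cH_g(\lambda_{g-1};\bT).\label{w1}
\end{align}
The components of~\eqref{ilw} of weights $-1$ and $0$ are
\beq\label{system}
(E-1)w_0=w_0Dw_0,\qquad (E-1)w_1=D(w_0w_1)+A(\e D)Dw_0.
\eeq
Modulo terms of total degree at least two, $(w_0,w_1)=(T_0,0)$. There is only one solution of~\eqref{system} with this property.
Indeed, in total degree $d\ge2$ the operator $E-1$ is multiplication by $d-1$, and the right-hand sides involve only terms of $w_0,w_1$ of degree less than~$d$.
We now exhibit this solution.

By Lagrange inversion, \eqref{VT} solves $V=\sum_kT_kV^k/k!$. Differentiating gives $\p V/\p T_k=V_1V^k/k!$ and $V_1=(1-\sum_kT_{k+1}V^k/k!)^{-1}$. Hence
\beq\label{EV}
EV=VV_1,\qquad DV=V_1-1,
\eeq
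and therefore $w_0=V$.
The series $v(z)$ is $V$ with $T_0$ replaced by $T_0+z$, so~\eqref{EV} implies $(E+z\p_z)v=v\,\p_zv$ and $Dv=\p_zv-1$.
It follows that $D^kV=V_k$ for $k\ge2$, that
\beq\label{DK}
DK=(\p_y+\p_z)K,
\eeq
and that
\beq\label{key}
(E+z\p_z-VD)\,K(0,z)=\frac{v\,\p_zv-VV_1-V(\p_zv-V_1)}{v-V}-1=\p_zv-1.
\eeq
For $k\ge2$, apply $\e^k\p_z^{k-1}$ to~\eqref{key} and set $z=0$. This gives
\[
(E-1-VD)\bigl(\e^k\langle z^{k-1},K\rangle\bigr)=\e^kV_k=(\e D)^kV.
\]
Thus $G:=\langle A(\e z)/z,K\rangle$ satisfies $(E-1)G=V\,DG+A(\e D)V$.
Applying $D$, we see that $DG$ solves the second equation in~\eqref{system}. As $G$ is divisible by $\e^2$, we conclude that $w_1=DG$.

It remains to compare this with~\eqref{w1}. The identity $\coth a+\coth b=\sinh(a+b)/(\sinh a\sinh b)$ gives
\[
\beta(\e y+\e z)\biggl(\frac{A(\e y)}{2y}+\frac{A(\e z)}{2z}\biggr)
=(y+z)\frac{\beta(\e y)\beta(\e z)-\beta(\e y+\e z)}{2yz}=-(y+z)\sum_{g\ge1}(-\e^2)^gP_g.
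\]
Pair both sides with $K$. By~\eqref{DK} and the symmetry of $K$, the result is
\[
\beta(\e D)G=-D\sum_{g\ge1}(-\e^2)^g\langle P_g,K\rangle .
\]
Together with~\eqref{w1} and $w_1=DG$, this shows that $D^2\cH_g(\lambda_{g-1};\bT)=D^2\langle P_g,K\rangle$.
Neither $\cH_g(\lambda_{g-1};\bT)$ nor $\langle P_g,K\rangle$ has a constant term, the latter because $v(z)=z$ at $\bT=0$.
Finally, $D$ is injective on homogeneous polynomials $f(\bT)$ of positive degree: if $T_k$ is the last variable occurring in~$f$, then $\p(Df)/\p T_{k+1}=\p f/\p T_k\ne0$.
So the two series are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Regard the $V_k$ as indeterminates and put $W_g:=\langle P_g,K\rangle$. Only the terms of degree $2g-2$ in $y,z$ of
\beq\label{expandK}
K=\log V_1+\log\biggl(1+\sum_{k\ge2}\frac{V_k}{k!\,V_1}\,\frac{y^k-z^k}{y-z}\biggr)
\eeq
contribute to $W_g$. With Proposition~\ref{prop1}, this proves~\eqref{jet}. In particular, Euler's identity
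$(2g-2)W_g=\sum_{k=2}^{2g-1}(k-1)V_k\,\p W_g/\p V_k$ holds, and it suffices to show that
\beq\label{grad}
\frac{\p W_g}{\p V_k}=\sum_{j=1}^{2g-1}c_{k,j}\cB_{g,j},\qquad k\ge1.
\eeq

Put $u(z):=v(z)-V$ and
\[
\rho:=\frac1{(\lambda-v(y))(\lambda-v(z))}=\sum_{j\ge1}\frac{\rho_j}{(\lambda-V)^{j+1}},\qquad \rho_j=\frac{u(y)^j-u(z)^j}{u(y)-u(z)}.
\]
Since $(f(V))_r=\p_z^rf(v(z))|_{z=0}$, the first line of~\eqref{defB} is $b_g$ times the pairing with $\rho$ of
\[
(y+z)^{2g-2}+\sum_{k=1}^{2g-2}\binom{2g-2}{k}y^{k-1}z^{2g-1-k}=\frac{(y+z)^{2g-1}-z^{2g-1}}{y}.
\]
So $\cB_g=\langle Q_g,\rho\rangle$, where
\beq\label{defQ}
Q_g(y,z):=b_g\frac{(y+z)^{2g-1}-z^{2g-1}}{y}-\frac12\sum_{\substack{g_1+g_2=g\\ g_1,g_2\ge1}}b_{g_1}b_{g_2}\,y^{2g_1-1}z^{2g_2-1}.
\eeq
We have $Q_g(y,z)+Q_g(z,y)=2P_g(y,z)$, and $\rho$ is symmetric. Hence $\cB_{g,j}=\langle P_g,\rho_j\rangle$.
This vanishes for $j\ge2g$, because $\rho_j$ has no terms of degree less than $j-1$.

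Next expand $z^k/k!$ in powers of $u=u(z)$. By Lagrange inversion and the multinomial theorem, the coefficient of $u^j$ is
\[
\frac{1}{j\,(k-1)!}\,[z^{j-k}]\Bigl(\frac{u(z)}{z}\Bigr)^{-j}
=\frac1{j!\,(k-1)!}\sum_{\mu\in\cP_{j-k}}\frac{(-1)^{\ell(\mu)}(\ell(\mu)+j-1)!}{m(\mu)!\,\prod_i(\mu_i+1)!}\,\frac{V_{\mu+1}}{V_1^{\ell(\mu)+j}}=c_{k,j}.
\]
Consequently
\[
\frac{\p K}{\p V_k}=\frac{(y^k-z^k)/k!}{u(y)-u(z)}=\sum_{j\ge1}c_{k,j}\,\rho_j .
\]
Pairing with $P_g$ gives~\eqref{grad}.
\end{proof}

\section{Applications}\label{section4}
The proof above also yields the $\lambda_g$ theorem, so it determines both terms of~\eqref{reduction}.

\begin{corollary}
For $g\ge1$ we have $\cH_g(\lambda_g;\bT)=b_gV_{2g-2}(\bT)$, and
\[
(-1)^g\mathcal{F}^X_{g,\,\deg=0}(\bt)=b_g\int_XV_{2g-2}(\bt)-(2-2h)\,\langle P_g,K\rangle\big|_{V_k=V_k({\bf P})}.
\]
\end{corollary}

\begin{proof}
Putting $w_0=V$ in~\eqref{w0} gives $D^2\cH_g(\lambda_g;\bT)=b_gD^2V_{2g-2}(\bT)$, and $D^2$ can be cancelled as before.
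The second formula follows from~\eqref{reduction} and Proposition~\ref{prop1}.
\end{proof}

Expanding the logarithm in~\eqref{expandK} gives each constant in~\eqref{jet} separately.

\begin{corollary}\label{cor2}
For $g\ge2$ and $\mu\in\cP_{2g-2}$ with $\ell$ parts,
\[
c^g_\mu=\frac{(-1)^{\ell-1}(\ell-1)!}{m(\mu)!}\,\biggl\langle P_g,\ \prod_{i=1}^{\ell}\frac{y^{\mu_i+1}-z^{\mu_i+1}}{(\mu_i+1)!\,(y-z)}\biggr\rangle .
\]
\end{corollary}

\begin{example}
The first three polynomials are
\[
P_1=\frac1{24},\qquad P_2=\frac{7y^2+8yz+7z^2}{2880},\qquad P_3=\frac{93y^4+208y^3z+310y^2z^2+208yz^3+93z^4}{967680}.
\]
They give $\cH_1(\lambda_0;\bT)=\frac1{24}\log V_1(\bT)$ and
\begin{align*}
W_2&=\frac{V_3}{480V_1}-\frac{11V_2^2}{5760V_1^2},\\
W_3&=\frac{41V_5}{580608V_1}-\frac{373V_2V_4}{1451520V_1^2}-\frac{61V_3^2}{322560V_1^2}+\frac{151V_2^2V_3}{207360V_1^3}-\frac{19V_2^4}{53760V_1^4},
\end{align*}
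in agreement with the values recorded in~\cite{DLYZ,Yang}.
\end{example}

\begin{proof}[Proof of Theorem~A]
The integral is the coefficient of the monomial $T_{2g-1}$ in $\langle P_g,K\rangle=\langle Q_g,K\rangle$.
By~\eqref{VT}, the part of $K$ linear in $\bT$ is $\sum_{k\ge1}\frac{T_k}{k!}\frac{y^k-z^k}{y-z}$.
So for $i+j=2g-2$ the coefficient of $T_{2g-1}$ in $\langle y^iz^j,K\rangle$ is
\[
\frac{i!\,j!}{(2g-1)!}=\int_0^1t^i(1-t)^j\,dt .
\]
The required number is therefore $\int_0^1Q_g(t,1-t)\,dt$. Now use~\eqref{defQ} and $\int_0^1\frac{1-(1-t)^{2g-1}}{t}\,dt=\sum_{k=1}^{2g-1}\frac1k$.
\end{proof}

\end{document}
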